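\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcounter{example}
\newenvironment{example}{\medskip\noindent\refstepcounter{example}\textbf{Example \theexample:} }{\par}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill\fbox{}\par\medskip}

\title{Topological cover times for the Poisson cylinder process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

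\begin{abstract}
We let cylinders of all radii $r\leq 1$ fall on $\BR^d$, $d\geq 3$, according to the fractal version of the Poisson cylinder process, and follow the uncovered set until it disappears at time $d$. We prove that its topological dimension is initially $d-2$ and then decreases one unit at a time, at deterministic times $0<t_{d-2}<\cdots<t_1<d$. At time $t_j$ itself the dimension is still $j$. In particular there is a connected phase when $d=3$, a case left open by Broman, Elias, Mussini and Tykesson. The initial phase comes from a general criterion: at low intensity, every Poisson process of thickened sets of dimension less than $d-j$ leaves an unbounded $j$-dimensional H\"older surface uncovered. The criterion assumes neither invariance nor decay of correlations, and the bound $d-j$ is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}
Random covering problems go back to Dvoretzky \cite{Dv}, who asked when independently placed arcs cover a circle. Shepp \cite{Sh} found the exact answer, and Zhou \cite{Zh} recently did the same for balls on a torus. When the sets arrive over time, the natural quantity is the cover time. It was analysed by Janson \cite{Ja} for bounded covering sets and by Belius \cite{Be} for random interlacements. Broman and Mussini \cite{BM} studied it for a Poisson process of infinite cylinders of radius one. Under a mild condition on $A\subset\BR^d$, they proved that $nA$ is covered at time $\dim_B(A)(\log n+\log\log n)$ up to a tight error, where $\dim_B$ is the box dimension.

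Broman, Elias, Mussini and Tykesson \cite{BEMT} joined the two settings by allowing cylinders of all radii $r\leq 1$ in a scale invariant way. They showed that $\BR^d$ is then covered exactly at time $d$. They also asked whether the uncovered set is totally disconnected from the start, or whether there is first a connected phase. They proved that such a phase exists for $d\geq 4$ and does not exist for $d=2$. Their method is to restrict the process to a plane. For $d=3$ they showed that the trace on a plane is always totally disconnected, and this case remained open. The same obstruction appears for cylinders of radius one. There, percolation of the uncovered set was proved by Tykesson and Windisch \cite{TW} for $d\geq 4$, and later by Hil\'ario, Sidoravicius and Teixeira \cite{HST} for $d=3$.

\medskip

In this paper we settle the case $d=3$, and in every dimension we describe how the uncovered set disintegrates on its way to the cover time. Here is the model in brief; the details are in Section \ref{sec:model}. Let $\mu$ be the isometry invariant measure on lines which gives mass one to the lines meeting the unit ball. Let $\Psi$ be a Poisson process of triples $(L,r,s)$, consisting of a line, a radius and an arrival time, with intensity $\mu(dL)\,r^{-d}dr\,ds$. The set which is uncovered at time $t$ is
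\[
\cV_t:=\{x\in\BR^d:\ \dist(x,L)\geq r \text{ for all }(L,r,s)\in\Psi\text{ with } r\leq 1,\ s\leq t\}.
\]
We write $\dim$ for topological (covering) dimension. A non-empty closed subset of $\BR^d$ has dimension $0$ exactly when it is totally disconnected. Our main result is the following.

\begin{theo}\label{thm:main}
Let $d\geq 3$. There are constants
\[
0=t_{d-1}<t_{d-2}<\cdots<t_1<t_0=d
\]
such that almost surely, for all $t>0$ simultaneously,
\begin{itemize}
\item[a)] $\dim \cV_t=j$ if $t_{j+1}<t\leq t_j$ and $1\leq j\leq d-2$,
\item[b)] $\dim \cV_t=0$ if $t_1<t<d$,
\item[c)] $\cV_t=\emptyset$ if $t\geq d$.
\end{itemize}
\end{theo}

\noindent
{\bf Remarks:} The time $t_0$ is the cover time of $\BR^d$. After time $t_1$, every point has arbitrarily small neighbourhoods whose boundaries are covered. We think of the $t_j$ as topological cover times.

The value $t_0=d$, part c), and the inequality $t_1>0$ for $d\geq 4$ are due to \cite{BEMT}, where $t_1$ is denoted by $\lambda_c$. The new assertions are that $t_1>0$ for $d=3$, that the initial dimension is $d-2$, that no dimension is skipped, and that the dimension at time $t_j$ is $j$. In particular $\cV_{t_1}$ still contains non-trivial continua, whereas $\cV_{t_0}$ is empty.

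The closest analogues that we know of concern bounded obstacles. Chayes, Chayes and Durrett \cite{CCD} found a discontinuous connectivity transition in planar Mandelbrot percolation. Chayes, Chayes, Grannan and Swindle \cite{CCGS} studied the transitions for paths and for sheets in three dimensions. Broman and Camia \cite{BC} proved connectivity at the critical point for Poisson processes of bounded sets.

\bigskip

Our second result explains the initial phase, and uses very little about cylinders. An \emph{obstacle} is a pair $(F,r)$, where $F\subset\BR^d$ is closed and $0<r\leq 1$. It covers the points within distance $r$ of $F$. Consider a Poisson process of obstacles with $\sigma$-finite intensity, and the following two conditions, in which $K\geq 1$, $\beta\geq 0$ and $\lambda>0$.
\begin{itemize}
\item[(D)] For every obstacle $(F,r)$, every $x$, and all $r\leq\rho\leq R$, the set $F\cap B(x,R)$ can be covered by $K(R/\rho)^\beta$ balls of radius $\rho$.
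\item[(I)] For every $x$ and $0<\rho\leq 1$, the expected number of obstacles with $\rho/2<r\leq\rho$ and $F\cap B(x,\rho)\neq\emptyset$ is at most $\lambda$.
\end{itemize}
We identify $\BR^j$ with $\BR^j\times\{0\}^{d-j}$.

\begin{theo}\label{thm:general}
Let $j\geq 1$ be an integer, and let $0\leq\beta<d-j$, $K\geq 1$ and $0<\alpha<1$. There is $\lambda_0=\lambda_0(d,j,\beta,K,\alpha)>0$ with the following property. If {\rm (D)} and {\rm (I)} hold with $\lambda\leq\lambda_0$, then almost surely there is a map $f:\BR^j\to\BR^d$, locally H\"older continuous of order $\alpha$, such that
\begin{equation}\label{eqn:proper}
\lim_{|u|\to\infty}\frac{\langle f(u),u\rangle}{|u|}=\infty,
\end{equation}
and such that $\dist(f(u),F)>r$ for every $u$ and every obstacle $(F,r)$. The image of $f$ is unbounded and contains a compact set of dimension at least $j$.
\end{theo}

\noindent
{\bf Remarks:} With $d=3$ and $j=\beta=1$, the theorem shows that $\cV_t$ contains an unbounded curve for small $t$. It also gives a short proof of percolation in the models of \cite{TW,HST,HS}. The conclusion fails for $\beta=d-j$. These points are discussed in Section \ref{sec:appl}.

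\bigskip

We next indicate the ideas of the proofs. The difficulty is that distant boxes are joined by infinitely many thin cylinders, so one cannot obtain independence by excluding such cylinders. We keep them all, and count instead how many boxes of a given family a single cylinder can meet. If this number is at most $\Delta$, then Finner's inequality \cite{Fi} bounds the probability that $2\Delta$ given boxes are all bad by the square of the probability for one box.

For Theorem \ref{thm:general} we insert this bound into a hierarchy of good and bad boxes, in the manner of \cite{CCD}. The surface is then moved away from the bad boxes, one scale at a time, by the Lov\'asz local lemma. For Theorem \ref{thm:main} we use that a path either visits three boxes which no line can meet simultaneously, or stays in a thin tube. Finner's inequality handles the first case, and thicker cylinders rule out the second. Triples of non-aligned boxes appear in \cite{HST}, and the exclusion of straight runs is an idea of Aizenman and Burchard \cite{AB}.

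Section \ref{sec:model} defines the model and recalls some dimension theory, and Section \ref{sec:prel} contains two preliminary results. The estimate for paths is proved in Section \ref{sec:crossing}. Theorem \ref{thm:general} is proved in Section \ref{sec:surfaces} and Theorem \ref{thm:main} in Section \ref{sec:mainproof}. Examples are collected in Section \ref{sec:appl}.

\medskip

Throughout, $B(x,\rho)$ is a closed ball, $o$ is the origin and $Q_0=[0,1]^d$. The letter $c$ stands for a positive constant which depends on $d$ alone and need not be the same at each occurrence. Constants with a subscript keep their values. The probability space is assumed to be complete, so that events defined by the existence of chains of points are measurable.

\section{Model and definitions}\label{sec:model}

\subsection{The fractal cylinder process}
For a compact set $X$, let $\cL_X$ be the set of lines which meet $X$. Up to a constant, $\mu(\cL_X)$ is the mean $(d-1)$-dimensional volume of the projection of $X$ onto a uniformly oriented hyperplane (\cite{SW}, Theorem 13.2.12). Hence $\mu(\cL_{B(x,\rho)})=\rho^{d-1}$, and
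\begin{equation}\label{eqn:segment}
\mu(\cL_X)\geq c\,h\rho^{d-2}
\end{equation}
if $X$ is the closed $\rho$-neighbourhood of a segment of length $h$.

It is convenient to let $\Psi$ contain all radii $r\in(0,\infty)$. The point $(L,r,s)$ represents the open cylinder $\{x:\dist(x,L)<r\}$, and we call $L$ its axis. For $0\leq a\leq b$, let $\cV_t^{a,b}$ be the complement of the union of the cylinders with $a<r\leq b$ and $s\leq t$. This is a closed set, and $\cV_t=\cV_t^{0,1}$. Its law is invariant under isometries, and
\begin{equation}\label{eqn:scaling}
R\,\cV_t^{a,b}\stackrel{d}{=}\cV_t^{Ra,Rb}\qquad\text{for }R>0.
\end{equation}
Consider the cylinders with radius larger than $a$ which arrive in a time interval of length $\tau$, and whose axes meet a given ball of radius $\rho$. Their expected number is
\begin{equation}\label{eqn:count}
\tau\rho^{d-1}\int_a^\infty r^{-d}dr\leq \tau(\rho/a)^{d-1}.
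\end{equation}

We use two results from \cite{BEMT} (Section 2 and Theorem 1.1). First, translation invariant events for the cylinders of radius at most one have probability $0$ or $1$. Thus $\dim\cV_t$ is a.s.\ constant for each $t$. Second, $\cV_t\neq\emptyset$ a.s.\ if $t<d$, while $\cV_d=\emptyset$ a.s.

\subsection{Topological dimension}
We will work with a quantitative version of dimension.

\begin{defi}
A \emph{$\delta$-chain} is a finite sequence in which consecutive points are at distance less than $\delta$. A set is \emph{$(\delta,D)$-scattered} if every $\delta$-chain in it has diameter at most $D$. A set is \emph{$(j,\delta,D)$-colourable} if it is the union of $j$ sets, called colours, each of which is $(\delta,D)$-scattered.
\end{defi}

For $j=0$ this means that the set is empty, and we put $\dim\emptyset=-1$. Colourability passes to subsets, and is preserved if $\delta$ is decreased or $D$ is increased. We need three classical facts.
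\begin{itemize}
\item[(T1)] A compact set $X$ has $\dim X\leq j-1$ if and only if for every $D>0$ it is $(j,\delta,D)$-colourable for some $\delta>0$. This restates Ostrand's theorem \cite{Os}, by which $\dim X\leq j-1$ if and only if $X$ has arbitrarily fine finite closed covers made up of $j$ families of pairwise disjoint sets.
\item[(T2)] If $V$ is closed, then $\dim V=\max_{z\in\BZ^d}\dim(V\cap(z+Q_0))$. This is the sum theorem (\cite{HW}, Theorem III 2).
\item[(T3)] If $X$ is compact and $\dim X<j$, then every continuous map $X\to\BR^j$ is a uniform limit of continuous maps which omit the value $o$ (\cite{HW}, Theorem VI 1).
\end{itemize}
Part b) of the next lemma is the standard argument for the finite union theorem in coarse geometry, see \cite{BD}.

\begin{lemma}\label{lem:colour}\mbox{}
\begin{itemize}
\item[a)] If $X$ is compact, $\dim X\leq j-1$ and $D>0$, then $X$ has an open neighbourhood which is $(j,\delta,D)$-colourable for some $\delta>0$.
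\item[b)] Let $Y_i$ be $(j,\delta_i,D_i)$-colourable for $i=1,2$, where $D_2+2\delta_2\leq\delta_1$. Then $Y_1\cup Y_2$ is $(j,\delta_2,D_1+2\delta_1)$-colourable.
\end{itemize}
\end{lemma}

\begin{pf}
For a), use (T1) to find a $(j,3\delta,D/2)$-colouring with $\delta\leq D/4$, and replace each colour by its open $\delta$-neighbourhood.

For b), we unite the colours in pairs, so we may assume that $j=1$. Take a $\delta_2$-chain in $Y_1\cup Y_2$. Each stretch of it which avoids $Y_1$ has diameter at most $D_2$. If the chain avoids $Y_1$ altogether we are done. Otherwise its points in $Y_1$ form a $\delta_1$-chain, and all of its other points are within $D_2+\delta_2\leq\delta_1$ of these.
\end{pf}

\section{Preliminary results}\label{sec:prel}
The first lemma is the Poisson form of Finner's generalisation of H\"older's inequality \cite{Fi}. It replaces independence throughout the paper.

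\begin{lemma}\label{lem:finner}
Let $E_1,\dots,E_n$ be events, where $E_i$ is determined by the restriction of a Poisson process to a set $S_i$. If no point belongs to more than $\Delta\geq 1$ of the sets $S_i$, then
\[
\BP(E_1\cap\dots\cap E_n)\leq\prod_{i=1}^n\BP(E_i)^{1/\Delta}.
\]
\end{lemma}

\begin{pf}
Restrict the process to the atoms of the partition generated by $S_1,\dots,S_n$. This gives finitely many independent random variables, each of which enters at most $\Delta$ of the events. We claim that $\BE\prod_i g_i\leq\prod_i\|g_i\|_\Delta$ for any non-negative functions $g_i$ with this dependence structure. Integrate out one variable. By H\"older's inequality, we get an upper bound by replacing each of the at most $\Delta$ functions which depend on it by its $L^\Delta$ norm in that variable. The claim follows by induction on the number of variables, and we apply it to indicator functions.
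\end{pf}

The second lemma gives the upper bound on the dimension. The grid argument in its proof is classical.

\begin{lemma}\label{lem:flats}
Let $0\leq k\leq d-1$ and let $X\subset\BR^d$ be compact. If the $k$-flats which miss $X$ are dense among all $k$-flats, then $\dim X\leq d-k-1$. In particular, $\dim\cV_t\leq d-2$ a.s.\ for every $t>0$.
\end{lemma}

\begin{pf}
Fix $\epsilon>0$. Choose an integer $R$ such that $T^{-1}X\subset(-R,R)^d$ for all affine maps $T$ close to the map $x\mapsto\epsilon x$. Inside $[-R,R]^d$, the $k$-dimensional faces of the unit grid lie in finitely many $k$-flats $H$. For each $H$, the invertible affine maps with $TH\cap X=\emptyset$ form a dense open set. Hence there is a $T$, arbitrarily close to $x\mapsto\epsilon x$, such that $T^{-1}X$ meets no face of dimension $k$ or less.

Take the barycentric subdivision of the grid. The set $T^{-1}X$ is covered by the open stars of the barycentres of the faces of dimensions $k+1,\dots,d$. Stars belonging to different faces of the same dimension are disjoint. Applying $T$, we get an open cover of $X$ of multiplicity at most $d-k$ by sets of diameter at most $c\epsilon$. This proves the first claim.

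A non-empty open set of lines has positive measure, and $\int_0^1r^{-d}dr=\infty$. So the axes of the cylinders that define $\cV_t$ are a.s.\ dense, and they miss $\cV_t$. The second claim now follows from (T2).
\end{pf}

\section{The crossing lemma}\label{sec:crossing}
In this section a step length $\delta>0$ is fixed, and all scales $\ell$ satisfy $\ell\geq\delta$.

\begin{defi}
A set $W$ \emph{crosses} $(x,\ell)$ if $W\cap B(x,3\ell)$ contains a $\delta$-chain which starts in $B(x,\ell)$ and ends outside $B(x,2\ell)$. For a random set $W$ we put
\[
p(W,\ell):=\sup_{x\in\BR^d}\BP\big(W\text{ crosses }(x,\ell)\big).
\]
We call $W$ \emph{$\ell$-local} if, for every $x$, the set $W\cap B(x,3\ell)$ is determined by the points of $\Psi$ whose axes meet $B(x,5\ell)$.
\end{defi}

By following a chain until it first leaves $B(x,2\ell)$, we see the following.
\begin{itemize}
\item[($*$)] If $W$ contains a $\delta$-chain which has diameter larger than $4\ell$ and meets $B(x,\ell)$, then $W$ crosses $(x,\ell)$.
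\end{itemize}

\begin{lemma}\label{lem:crossing}
For every $t_*>0$ there is an integer $m_*=m_*(d,t_*)$ with the following property. If $t\geq t_*$, $m\geq m_*$, and $W$ is $\ell$-local with $p(W,\ell)\leq m^{-8d}$, then
\[
p\big(W\cap\cV_t^{\ell,m\ell},\,m\ell\big)\leq\tfrac12(m+1)^{-8d}.
\]
\end{lemma}

\begin{pf}
We show that for $m\geq 206$ and every $\ell$-local $W$,
\begin{equation}\label{eqn:onestep}
p\big(W\cap\cV_t^{\ell,m\ell},\,m\ell\big)\leq c_1m^{3d}p(W,\ell)^{3/2}+c_1m^{2d}e^{-c_2tm}.
\end{equation}
This suffices, since under our assumptions the right hand side is at most $c_1m^{-9d}+c_1m^{2d}e^{-c_2t_*m}$.

Fix $x$. Choose a set $G\subset B(x,3m\ell)$ of at most $cm^d$ points such that every point of this ball is within $\ell$ of $G$. Suppose that $\gamma$ is a chain in $W\cap\cV_t^{\ell,m\ell}$ which realises a crossing of $(x,m\ell)$. Let $y_1,y_2\in G$ be within $\ell$ of its first and last points, so that $|y_1-y_2|\geq(m-2)\ell$. Let $L_0$ be the line through $y_1$ and $y_2$.

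\paragraph{Case 1:} Some point of $\gamma$ is at distance more than $101\ell$ from $L_0$. Choose $y_3\in G$ within $\ell$ of that point. We claim that no line meets all three balls $B(y_i,5\ell)$. Suppose that $L$ does, and let $e$ be its unit direction. Then
\[
|\langle y_2-y_1,e\rangle|\geq(m-12)\ell\geq 2m\ell/3,\qquad |y_3-y_1|\leq 6m\ell .
\]
So there is a $\tau$ with $|\tau|\leq 9$ such that $y=(1-\tau)y_1+\tau y_2$ has the same $e$-coordinate as $y_3$. By projecting along $e$ we get
\[
|y_3-y|\leq 5\ell\,(1+|1-\tau|+|\tau|)\leq 100\ell .
\]
This contradicts $\dist(y_3,L_0)>100\ell$, and the claim is proved.

By ($*$), the set $W$ crosses each of $(y_1,\ell)$, $(y_2,\ell)$ and $(y_3,\ell)$. For a fixed triple which satisfies the claim, Lemma \ref{lem:finner} with $\Delta=2$ bounds the probability of this by $p(W,\ell)^{3/2}$. There are at most $cm^{3d}$ triples.

\paragraph{Case 2:} All of $\gamma$ lies within $101\ell$ of $L_0$. The projection of $\gamma$ onto $L_0$ starts within $\ell$ of $y_1$, ends within $\ell$ of $y_2$, and has steps shorter than $\ell$. So every point of the segment $[y_1,y_2]$ is within $102\ell$ of $\gamma$. A cylinder with radius in $(103\ell,206\ell]$ whose axis passes within $\ell$ of this segment would therefore cover a point of $\gamma$. Since $\gamma\subset\cV_t^{\ell,m\ell}$, no such cylinder has arrived by time $t$. By \eqref{eqn:segment}, for a fixed pair $y_1,y_2$ this has probability at most
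\[
\exp\big(-c\,t\cdot m\ell\cdot\ell^{d-2}\cdot\ell^{1-d}\big)=e^{-c_2tm}.
\]
There are at most $cm^{2d}$ pairs, and \eqref{eqn:onestep} follows.
\end{pf}

\section{Uncovered surfaces and proof of Theorem \ref{thm:general}}\label{sec:surfaces}
Assume (D) and (I). Let $M\geq 3$ be an integer. It will be fixed in Proposition \ref{prop:surface}, in a way that does not depend on $\lambda$. For $n\in\BZ$ put $\ell_n=M^{-n}$, and let $\cD_n$ be the family of cubes $\ell_n(z+Q_0)$, $z\in\BZ^d$.

For $Q\in\cD_n$, let $Q^*$ and $Q^{**}$ be the closed neighbourhoods of $Q$ of radii $4d\ell_n$ and $8d\ell_n$. The \emph{children} of $Q$ are the cubes of $\cD_{n+1}$ which meet $Q^*$. There are at most $cM^d$ children, and each child $P$ satisfies $P^{**}\subset Q^{**}$.

Let $(F,r)$ be an obstacle with $r\leq\ell_{n+1}$. By (D), the set $F\cap Q^{**}$ is covered by $cKM^\beta$ balls of radius $\ell_{n+1}$. Hence $F$ meets $P^{**}$ for at most
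\[
\Delta:=\lceil c_3KM^\beta\rceil
\]
children $P$ of $Q$.

\begin{defi}
A cube $Q\in\cD_n$ is \emph{$0$-bad} if $F\cap Q^*\neq\emptyset$ for some obstacle with $\ell_{n+1}<r\leq\ell_n$. It is \emph{$(i+1)$-bad} if it is $0$-bad or has at least $2\Delta$ children which are $i$-bad. It is \emph{bad} if it is $i$-bad for some $i$, and \emph{good} otherwise. The union of the bad cubes in $\cD_n$ is denoted by $\cB_n$.
\end{defi}

By induction, an $i$-bad cube is $(i+1)$-bad. It follows that a good cube has fewer than $2\Delta$ bad children.

\begin{prop}\label{prop:bad}
There is $\lambda_0>0$, depending only on $d$ and $M$, such that the following holds for $\lambda\leq\lambda_0$. Almost surely there is an integer $n_0<0$ with
\begin{equation}\label{eqn:n0}
\cB_n\cap B(o,23d\ell_{n-1})=\emptyset\qquad\text{for all }n\leq n_0 .
\end{equation}
\end{prop}

\begin{pf}
Let $p_{n,i}$ be the supremum over $Q\in\cD_n$ of the probability that $Q$ is $i$-bad. By induction on $i$, this event is determined by the obstacles with $r\leq\ell_n$ and $F\cap Q^{**}\neq\emptyset$. By Lemma \ref{lem:finner}, any $2\Delta$ given children of $Q$ are therefore all $i$-bad with probability at most $p_{n+1,i}^2$. The number of sets of children is at most $\Gamma:=2^{cM^d}$, so
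\begin{equation}\label{eqn:rec}
p_{n,i+1}\leq p_{n,0}+\Gamma p_{n+1,i}^2 .
\end{equation}
For $n<0$ we have $p_{n,0}=0$. For $n\geq 0$, cover $(\ell_{n+1},\ell_n]$ by at most $M$ intervals $(\rho/2,\rho]$ with $\ell_{n+1}<\rho\leq\ell_n$, and cover $Q^*$ by $cM^d$ balls of radius $\rho$. Then (I) gives $p_{n,0}\leq cM^{d+1}\lambda$. We choose $\lambda_0$ so that this is at most $1/(4\Gamma)$.

Induction on $i$ in \eqref{eqn:rec} gives $p_{n,i}\leq 1/(2\Gamma)$ for all $n$ and $i$. Put $p_n=\lim_{i}p_{n,i}$. For $n<0$ we get $\Gamma p_n\leq(\Gamma p_{n+1})^2$, and hence $p_n\leq 2^{-2^{|n|}}$. The ball in \eqref{eqn:n0} meets at most $cM^d$ cubes of $\cD_n$, so the Borel--Cantelli lemma completes the proof.
\end{pf}

The next step is deterministic. We use the local lemma in the following form (\cite{AS}, Corollary 5.1.2). Suppose that each of finitely many events has probability at most $q$, and is independent of the family of all but at most $N$ of the others. If $eq(N+1)\leq 1$, then with positive probability none of the events occurs.

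\begin{prop}\label{prop:surface}
Let $M$ be large enough, depending only on $d,j,\beta,K$ and $\alpha$, and suppose that \eqref{eqn:n0} holds. Then there is a map $f:\BR^j\to\BR^d$, locally H\"older continuous of order $\alpha$ and satisfying \eqref{eqn:proper}, such that for every $u\in\BR^j$ and $n\in\BZ$ the point $f(u)$ is within $2\ell_n$ of a good cube in $\cD_n$.
\end{prop}

\begin{pf}
Put $h_n=(3dM)^{-n}$ and $\theta=\log M/\log(3dM)$, so that $\ell_n=h_n^\theta$. We take $M$ so large that $\theta\geq\max(\alpha,1/2)$. The map $f$ will be a perturbation of
\[
\phi(u):=\max(|u|,h_{n_0})^{\theta-1}u .
\]
We have $|\phi(u)|\leq|u|^\theta$. Moreover, $\phi$ has local Lipschitz constant at most $\ell_n/h_n$ at $u$ whenever $n\geq n_0$ or $|u|\geq h_n$.

\paragraph{Step 1: the perturbations.}
Let $T_n$ be the Freudenthal triangulation of $\BR^j$ with vertex set $h_n\BZ^j$, in which each cube is divided into $j!$ simplices according to the order of the coordinates. Its simplices have diameter at most $dh_n$. Call a vertex $v$ of $T_n$ \emph{frozen} if $n<n_0$ and $|v|\leq 20dh_n$.

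A \emph{choice} assigns a vector $\xi_n(v)\in B(o,\ell_n)\subset\BR^d$ to every $n$ and every vertex $v$ of $T_n$, with $\xi_n(v)=o$ if $v$ is frozen. In the product topology, the set of choices is compact. We extend $\xi_n$ affinely to each simplex. Each partial derivative of $\xi_n$ is a difference quotient along an edge of length $h_n$, so
\begin{equation}\label{eqn:xi}
|\xi_n|\leq\ell_n,\qquad \operatorname{Lip}(\xi_n)\leq 2d\,\ell_n/h_n .
\end{equation}
For $n<n_0$ we have $\xi_n(u)=o$ whenever $|u|\leq 19dh_n$. We may therefore define
\[
f_n:=\phi+\sum_{i<n}\xi_i,\qquad f:=\phi+\sum_{i\in\BZ}\xi_i ,
\]
and the sum defining $f_n$ is locally finite. Since $\ell_i/h_i=(3d)^i$, the sum $\sum_{i<n}\xi_i$ has Lipschitz constant at most $\frac{2d}{3d-1}\ell_n/h_n\leq\ell_n/h_n$. Consequently,
\begin{equation}\label{eqn:lip}
\operatorname{Lip}(f_n|_\sigma)\leq 2\ell_n/h_n\quad\text{for each simplex $\sigma$ of $T_n$ with no frozen vertex.}
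\end{equation}

Every choice gives a map $f$ with the required regularity and growth. Indeed, $\phi$ is Lipschitz, and by \eqref{eqn:xi},
\[
\sum_i|\xi_i(u)-\xi_i(u')|\leq\sum_i 2d\,h_i^\theta\min\big(1,|u-u'|/h_i\big)\leq C|u-u'|^\theta ,
\]
where $C$ depends on $d$ and $M$. Also, if $i<n_0$ and $\xi_i(u)\neq o$, then $\ell_i\leq(|u|/19)^\theta\leq|u|^\theta/4$. Hence $|f(u)-\phi(u)|\leq|u|^\theta/2+2\ell_{n_0}$, which gives \eqref{eqn:proper}.

Finally, $|f-f_n|\leq 2\ell_n$. It thus suffices to find a choice such that
\begin{equation}\label{eqn:goal}
\dist(f_n(u),\cB_n)\geq\ell_n
\end{equation}
for all $n$ and $u$. For each $n$ and $u$, this is a closed condition on the choice. By compactness, it is enough to fix $n_1<n_0$ and achieve \eqref{eqn:goal} for all $n$ and all $u$ in $\Omega:=\{u:|u|\leq h_{n_1}\}$.

For $n\leq n_1$ we have $f_n=\phi$ on $\Omega$, and $|\phi|\leq\ell_n$ there. So \eqref{eqn:goal} follows from \eqref{eqn:n0}, and we may take $\xi_i=0$ for $i<n_1$.

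\paragraph{Step 2: the induction.}
Let $n\geq n_1$. Suppose that $\xi_i$ has been chosen for $i<n$, and that \eqref{eqn:goal} holds on $\Omega$ at level $n$. At the non-frozen vertices of $T_n$, pick $\xi_n(v)$ independently and uniformly in $B(o,\ell_n)$. Say that a simplex $\sigma$ of $T_n$ which meets $\Omega$ \emph{fails} if $\dist(f_{n+1}(\sigma),\cB_{n+1})<\ell_{n+1}$.

Suppose first that $\sigma$ has a frozen vertex. Then $n<n_0$, and $|u|\leq 21dh_n\leq 19dh_{n-1}$ on $\sigma$. Thus $f_{n+1}=\phi+\xi_n$ on $\sigma$, and $|f_{n+1}|\leq 22d\ell_n$ there. By \eqref{eqn:n0} at level $n+1$, the simplex cannot fail.

Suppose next that $\sigma$ has no frozen vertex. Take $u_0\in\sigma\cap\Omega$. By the induction hypothesis, $f_n(u_0)$ lies in a good cube $Q\in\cD_n$. By \eqref{eqn:xi} and \eqref{eqn:lip}, the set $f_{n+1}(\sigma)$ lies within $(2d+1)\ell_n$ of $f_n(u_0)$, whatever the values of $\xi_n$. So only the bad children of $Q$ can make $\sigma$ fail, and there are fewer than $2\Delta$ of them.

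Choose at most $cM^j$ points of $\sigma$ such that every point of $\sigma$ is within $h_n/M$ of one of them. On $\sigma$, the map $f_{n+1}$ has Lipschitz constant at most $c\ell_n/h_n$. If $\sigma$ fails, then one of the chosen points is therefore mapped to within $c\ell_{n+1}$ of the centre of a bad child of $Q$.

Fix such a point $u$. One of its barycentric coordinates is at least $1/(j+1)$. Given the values of $\xi_n$ at the other vertices, $f_{n+1}(u)$ is thus uniform on a ball of radius at least $\ell_n/(j+1)$. It lies in a given ball of radius $c\ell_{n+1}$ with probability at most $cM^{-d}$. Altogether, $\sigma$ fails with probability at most
\[
c\,\Delta M^{j-d}\leq cKM^{\beta+j-d}.
\]
This tends to zero as $M\to\infty$, because $\beta<d-j$.

The failure of $\sigma$ depends only on the values of $\xi_n$ at its vertices, and $\sigma$ shares a vertex with at most $c$ other simplices. Only finitely many simplices meet $\Omega$. For large $M$, the local lemma therefore provides values of $\xi_n$ for which no simplex fails. This gives \eqref{eqn:goal} on $\Omega$ at level $n+1$.
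\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:general}]
Fix $M$ as in Proposition \ref{prop:surface}, and then $\lambda_0$ as in Proposition \ref{prop:bad}. Almost surely, the two propositions provide a map $f$. Let $(F,r)$ be an obstacle, and choose $n$ with $\ell_{n+1}<r\leq\ell_n$. Each point $f(u)$ is within $2\ell_n$ of a good cube $Q\in\cD_n$, and $F$ misses $Q^*$. Hence $\dist(f(u),F)>(4d-2)\ell_n\geq r$.

By \eqref{eqn:proper} the image is unbounded, and we can choose $R$ such that $\langle f(u),u\rangle>0$ for $|u|=R$. Let $X=f(\{|u|\leq R\})$ and suppose that $\dim X<j$. Apply (T3) to the orthogonal projection of $X$ to $\BR^j$. We obtain a continuous map $g:X\to\BR^j\setminus\{o\}$ with $\langle g(f(u)),u\rangle>0$ for $|u|=R$. Then
\[
u\mapsto -R\,g(f(u))/|g(f(u))|
\]
is a continuous map of the ball $\{|u|\leq R\}$ to itself with no fixed point. This contradicts Brouwer's theorem, so $\dim X\geq j$.
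\end{pf}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
We return to the cylinder process and apply the crossing lemma twice. The first application shows that, for $j\geq 1$, there is no first time at which the dimension is less than $j$.

\begin{prop}\label{prop:open}
Let $j\geq 1$ and $t>0$. If $\dim\cV_t\leq j-1$ a.s., then $\dim\cV_{t'}\leq j-1$ a.s.\ for some $t'\in(0,t)$.
\end{prop}

\begin{pf}
Let $m_*=m_*(d,t/2)$ and $N=2^d$. Choose $q>0$ so small that $q$ times the number of cubes $z+Q_0$, $z\in\BZ^d$, which meet any one ball of radius $9d$ is at most $m_*^{-8d}$.

\paragraph{Step 1: an event which depends on finitely many cylinders.}
As $a\downarrow 0$, the compact sets $\cV_t^{a,1}\cap Q_0$ decrease to $\cV_t\cap Q_0$. They are therefore eventually contained in any open neighbourhood of this set. By Lemma \ref{lem:colour} a), for every $D>0$,
\[
\lim_{\delta\to0}\lim_{a\to0}\BP\big(\cV_t^{a,1}\cap Q_0\text{ is $(j,\delta,D)$-colourable}\big)=1 .
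\]
Starting from $D_1=1/4$, we successively choose $\delta_i\leq D_i$ and put $D_{i+1}=\delta_i/3$, for $1\leq i\leq N$. Then we choose $a\in(0,1)$. This can be done so that, with probability at least $1-q/2$, the set $\cV_t^{a,1}\cap Q_0$ is $(j,\delta_i,D_i)$-colourable for every $i\leq N$. By \eqref{eqn:count}, there is $t'\in(t/2,t)$ such that $\cV_{t'}^{a,1}\cap Q_0=\cV_t^{a,1}\cap Q_0$ with probability at least $1-q/2$.

Call the cube $z+Q_0$ \emph{tame} if its intersection with $\cV_{t'}^{a,1}$ is $(j,\delta_i,D_i)$-colourable for every $i\leq N$. Each cube is tame with probability at least $1-q$. Let $S$ be the union of the cubes which are not tame.

\paragraph{Step 2: the tame cubes.}
Divide the cubes into $N$ classes according to the parities of the coordinates of $z$. Distinct cubes in the same class are at distance at least one. So the part of $\cV_{t'}^{a,1}$ which lies in the tame cubes of class $i$ is $(j,\delta_i,D_i)$-colourable. Since $D_{i+1}+2\delta_{i+1}\leq\delta_i$, we can add the classes one at a time by Lemma \ref{lem:colour} b). Moreover $D_1+2\sum_i\delta_i\leq D_1+3\delta_1\leq 1$. We conclude that
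\begin{equation}\label{eqn:tame}
\cV_{t'}^{a,1}\setminus S\ \text{ is $(j,\delta_N,1)$-colourable.}
\end{equation}

\paragraph{Step 3: the remaining cubes.}
We use Section \ref{sec:crossing} with step length $3$. Put
\[
m_n=m_*+n,\qquad \ell_0=3d,\qquad \ell_{n+1}=m_n\ell_n,\qquad W_n=S\cap\cV_{t'}^{\ell_0,\ell_n}.
\]
Whether a cube is tame depends only on the axes which pass within distance one of it. It follows that $W_n$ is $\ell_n$-local. Also $W_0=S$, so the choice of $q$ gives $p(W_0,\ell_0)\leq m_0^{-8d}$. Since $W_{n+1}=W_n\cap\cV_{t'}^{\ell_n,\ell_{n+1}}$, Lemma \ref{lem:crossing} and induction give
\begin{equation}\label{eqn:decay}
p(W_n,\ell_n)\leq m_n^{-8d}\qquad\text{for all }n\geq 0.
\end{equation}

Fix $D\in(0,1)$. Let $R_n=\ell_n/D$ and $X_n=\cV_{t'}^{0,R_n}\cap R_nQ_0$. Then $X_n\subset\cV_{t'}^{a,1}$ and $X_n\cap S\subset W_n$. Cover $R_nQ_0$ by $cD^{-d}$ balls of radius $\ell_n$. By ($*$) and \eqref{eqn:decay}, the set $X_n\cap S$ is $(3,4\ell_n)$-scattered except with probability $cD^{-d}m_n^{-8d}$. When it is scattered, it is $(j,3,4\ell_n)$-colourable, since $j\geq 1$. Then \eqref{eqn:tame} and Lemma \ref{lem:colour} b) show that $X_n$ is $(j,\delta_N,4\ell_n+6)$-colourable, and $4\ell_n+6\leq 5DR_n$.

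By \eqref{eqn:scaling}, $X_n/R_n$ has the law of $\cV_{t'}\cap Q_0$. Letting $n\to\infty$, we find that $\cV_{t'}\cap Q_0$ is a.s.\ $(j,\delta,5D)$-colourable for some $\delta>0$. As $D$ is arbitrary, the result follows from (T1) and (T2).
\end{pf}

The second application shows that in a short time the dimension can drop by at most one. Its reason is that the new cylinders cover no long path in $\cV_t$. The assumption $t>0$ is essential, since at time zero the dimension drops from $d$ to $d-2$.

\begin{prop}\label{prop:strict}
Let $j\geq 0$ and $t>0$. If $\dim\cV_t\geq j+1$ a.s., then $\dim\cV_{t+\epsilon}\geq j$ a.s.\ for some $\epsilon>0$.
\end{prop}

\begin{pf}
Let $X=\cV_t\cap Q_0$. By (T1), (T2) and translation invariance, there are $D\in(0,1)$ and $q>0$ such that the event
\[
E:=\{X\text{ is not $(j+1,\delta,D)$-colourable for any }\delta>0\}
\]
has probability at least $q$. Let $m\geq m_*(d,t)$ be an integer, to be chosen below, and define $\epsilon$ by $\epsilon(4m)^{d-1}=\frac12m^{-8d}$. Call a cylinder \emph{new} if it arrives during $(t,t+\epsilon]$. Let $U^{a,b}$ be the union of the new cylinders with radii in $(a,b]$.

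Fix $N\geq 1$ and put $a_N=m^{-N}D/4$. We use Section \ref{sec:crossing} with step length $a_N$, and for $0\leq n\leq N$ we let
\[
\ell_n=m^na_N,\qquad W_n=\cV_t^{a_N,\ell_n}\cap U^{a_N,\ell_n}.
\]
The set $W_n$ is $\ell_n$-local, and $W_0=\emptyset$. Inside $B(x,3\ell_{n+1})$, the set $W_{n+1}$ coincides with $W_n\cap\cV_t^{\ell_n,\ell_{n+1}}$ unless this ball meets a new cylinder with radius in $(\ell_n,\ell_{n+1}]$. By \eqref{eqn:count}, that has probability at most $\epsilon(4m)^{d-1}=\frac12m^{-8d}$. Lemma \ref{lem:crossing} and induction now give $p(W_n,\ell_n)\leq m^{-8d}$ for all $n\leq N$.

Let $H_N$ be the event that $X\cap U^{a_N,1}$ is not $(a_N,D)$-scattered. This set is contained in $W_N$ unless $Q_0$ meets a new cylinder with radius in $(D/4,1]$. Cover $Q_0$ by $cD^{-d}$ balls of radius $\ell_N=D/4$. Using ($*$) and \eqref{eqn:count}, we get
\[
\BP(H_N)\leq cD^{-d}(m^{-8d}+\epsilon)\leq cD^{-d}m^{-8d}.
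\]
We choose $m$ so that this is at most $q/2$. The choice does not depend on $N$. By Fatou's lemma, with probability at least $q/2$ the event $E$ occurs and $H_N$ fails for infinitely many $N$.

On this event, suppose that $X'=\cV_{t+\epsilon}\cap Q_0$ has dimension at most $j-1$. By Lemma \ref{lem:colour} a), it has an open neighbourhood $O$ which is $(j,\delta,D)$-colourable for some $\delta>0$. The compact set $X\setminus O$ is covered by the open set $U^{0,1}$, and hence by $U^{a_N,1}$ for all large $N$. Choosing such an $N$ for which $H_N$ fails, we see that $X\setminus O$ is $(a_N,D)$-scattered. We use it as one more colour. Then $X$ is $(j+1,\min(\delta,a_N),D)$-colourable, which contradicts $E$.

Thus $\dim\cV_{t+\epsilon}\geq j$ with positive probability, and hence almost surely.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
For $0\leq j\leq d-2$, define
\[
t_j:=\sup\{t>0:\ \dim\cV_t\geq j\text{ a.s.}\}.
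\]
By the results of \cite{BEMT} recalled in Section \ref{sec:model}, we have $t_j\leq t_0=d$ and $\cV_d=\emptyset$ a.s.

The cylinders which define $\cV_t$ satisfy (D) with $\beta=1$ and an absolute constant $K$. By \eqref{eqn:count}, they satisfy (I) with $\lambda=2^{d-1}t$. Theorem \ref{thm:general} with $j=d-2$ therefore gives $t_{d-2}>0$.

Let $1\leq j\leq d-2$. If $\dim\cV_{t_j}\leq j-1$ a.s., then Proposition \ref{prop:open} contradicts the definition of $t_j$. So $\dim\cV_{t_j}\geq j$ a.s. Proposition \ref{prop:strict}, applied at time $t_j$, then gives $t_{j-1}>t_j$.

Almost surely, the following statements therefore hold together, for $1\leq j\leq d-2$ and all rational $t>0$:
\begin{itemize}
\item $\dim\cV_{t_j}\geq j$, and $\dim\cV_t\leq j-1$ if $t>t_j$;
\item $\dim\cV_t\leq d-2$, by Lemma \ref{lem:flats};
\item $\cV_t\neq\emptyset$ if $t<d$, and $\cV_d=\emptyset$.
\end{itemize}
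Since $\cV_t$ decreases with $t$, these statements determine $\dim\cV_t$ for all real $t>0$, as claimed.
\end{pf}

\noindent
{\bf Remark:} We do not determine the values of $t_1,\dots,t_{d-2}$. Theorem \ref{thm:general} gives curves in $\cV_t$ for small $t$, but for $t$ close to $t_1$ we only obtain continua. Whether connectivity always implies path connectivity, as asked in \cite{BEMT}, is not settled here.

\section{Applications}\label{sec:appl}
We finish by applying the results to some related models.

\begin{example}
Consider the process of \cite{BM}, in which all cylinders have radius one and lines arrive with intensity $\mu$. At time $t$, condition (D) holds with $\beta=1$ and (I) holds with $\lambda=t$. So for $d\geq 3$ and small $t$, the uncovered set contains an unbounded H\"older surface of dimension $d-2$, in the sense of Theorem \ref{thm:general}. In particular it percolates, as was shown in \cite{TW,HST}.

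Isotropy plays no role here. The conclusion holds for every Poisson process of lines in which each unit ball is met by at most $\lambda_0$ lines on average. For instance, take the lattice $d^{-1}\BZ^d$, and remove each of its coordinate lines independently with a small probability. A curve which stays at distance more than one from the removed lines only visits lattice cubes whose vertices are all retained. We recover the supercritical phase of Bernoulli line percolation \cite{HS}.
\end{example}

\begin{example}
Let $0\leq k\leq d-1$. Replace the lines in the definition of $\cV_t$ by $k$-flats with their invariant measure, and replace $r^{-d}dr$ by $r^{k-d-1}dr$. Then (D) holds with $\beta=k$, and (I) holds with $\lambda=ct$. By Lemma \ref{lem:flats}, the uncovered set has dimension at most $d-k-1$ for every $t>0$. If $k\leq d-2$, Theorem \ref{thm:general} shows that its dimension is exactly $d-k-1$ for small $t$. Taking $k=d-j$, we see that Theorem \ref{thm:general} is false for $\beta=d-j$.

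For $k\geq 2$ we do not obtain the rest of Theorem \ref{thm:main}. Any three points then lie in a common $k$-flat, so Case 1 of Lemma \ref{lem:crossing} breaks down.
\end{example}

\begin{example}
The case $k=0$ of the previous example is the fractal ball model. Normalise Lebesgue measure so that the unit ball has mass one. The space is then covered exactly from time $d$ onwards \cite{BJT}. Sections \ref{sec:crossing} and \ref{sec:mainproof} apply with centres in place of axes. The exponents $d-2$ in \eqref{eqn:segment} and $d-1$ in \eqref{eqn:count} both increase by one, the definition of $\epsilon$ in Proposition \ref{prop:strict} changes accordingly, and the zero-one law follows from mixing. Hence Theorem \ref{thm:main} holds for balls in every dimension $d\geq 2$, with one more phase. The dimension starts at $d-1$ and decreases at times $0<t_{d-1}<\cdots<t_1<d$. The behaviour at $t_1$ was known from \cite{BC}.
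\end{example}

\end{document}
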